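\documentclass[11pt,leqno]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{fact}{Fact}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\LL}{\mathcal{L}}
\newcommand{\FOL}{\mathcal{FOL}}
\newcommand{\Laa}{L(\mathit{aa})}
\newcommand{\Los}{\L o\'{s}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\last}{\mathit{last}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Ultraproducts and Interpolation Beyond First Order Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The method of ultraproducts gives countable compactness to many logics stronger than first order logic. We ask whether such logics can have Craig interpolation. Assuming GCH, we prove that a logic with interpolation which satisfies the \Los{} theorem for a single non-principal ultrafilter on $\omega$ is first order on all models of cardinality below $\aleph_{\omega_1}$. This gives a new characterisation of first order logic in the style of Lindstr\"om. The proof rests on two theorems of ZFC. First, a proper extension of first order logic that has interpolation and is first order on countable models must express a cardinality quantifier. Second, if $\lambda^{<\lambda}=\lambda>\omega$ and no cardinal up to $\lambda$ is measurable, then no class obeying the \Los{} theorem separates graphs with a clique of size $\lambda^+$ from $\lambda$-colourable graphs. We also prove, in ZFC, that first order logic is the only sublogic of stationary logic with interpolation. This settles the open problem whether some logic between cofinality logic and stationary logic has interpolation.
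\end{abstract}

\section{Introduction}

The institutions of Goguen and Burstall \cite{ins} allow one to ask how much each method of model theory owes to first order logic. The method of ultraproducts can be set up in abstract institutions \cite{iimt}. Diaconescu \cite{dia} has carried it over to stratified institutions, where it yields \Los{} theorems and compactness for many modal and hybrid logics at once. That work treats compactness as a first step towards the deeper consequences of ultraproducts. Among these, interpolation is central both to abstract model theory and to modular specification.

All the benchmark logics of \cite{dia} are fragments of first order logic. This is unavoidable when the \Los{} theorem is required for \emph{all} ultrafilters, by the Keisler--Shelah theorem (see \cite{ck,sgro}). But the preservation properties of \cite{dia} are relative to a class of filters, and for ultrafilters on $\omega$ they also hold in much stronger logics. The classical example is the quantifier `there are more than $2^{\aleph_0}$' \cite{fuhrken}. Whether the programme reaches beyond first order logic therefore depends on the following question.

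\begin{quote}
Can a logic stronger than first order logic satisfy both the \Los{} theorem for countable ultraproducts and Craig interpolation?
\end{quote}

This is the ultraproduct form of an old problem of Feferman and Shelah on countably compact logics with interpolation \cite[Questions 1.1 and 1.2]{nice}. On the positive side, Hodges and Shelah \cite{hs} used two strongly compact cardinals to obtain a countably compact logic with interpolation that expresses `at least $\kappa$ many', where $\kappa$ is the smaller of the two. The negative results in the literature concern particular logics \cite{ms}, or extensions by quantifiers of a restricted kind or of bounded arity \cite{caicedo,hella}.

We make no assumption on the syntax. We show that under GCH the answer is negative on all models of cardinality below $\aleph_{\omega_1}$. Consequently, under GCH, \emph{first order logic is the only logic that has the \Los{} property for an ultrafilter on $\omega$, has interpolation, and gives every satisfiable sentence a model of cardinality below $\aleph_{\omega_1}$}. Lindstr\"om's theorem \cite{lindstrom} needs countable models at this point.

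The same approach settles a second problem. Shelah \cite{remarks} proved that valid implications of the logic $L(Q^{\mathrm{cof}}_\omega)$, with the quantifier `has cofinality $\omega$', have interpolants in stationary logic $\Laa$. V\"a\"an\"anen's survey \cite{vaananen} lists as open whether some logic between these two has interpolation. We prove in ZFC that none does. In fact \emph{first order logic is the only sublogic of $\Laa$ with interpolation}.

Several ideas used below have precedents. Back-and-forth systems of non-standard length come from Lindstr\"om \cite{lindstrom}. Our use of first differences of coherent sequences is inspired by Countryman lines \cite{countryman,walks}. Hajnal \cite{hajnal} discovered that a product of graphs can have a smaller chromatic number than its factors. Twisting a structure by a group acting on its fibres is familiar from \cite{cfi,hella}. The passage from sequential continuity to large cardinals goes back to Mazur \cite{mazur}.

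\subsection*{Summary and Contributions.}

\begin{enumerate}
\item We fix the notion of logic, and the forms of interpolation and of the \Los{} theorem that we use (Sect.~\ref{prelim}).

\item We prove that a logic with interpolation which is first order on countable models is either first order or has a \emph{threshold} $\kappa$. Below $\kappa$ it is first order, and it expresses `at least $\kappa$ many' (Thm.~\ref{threshold}). No compactness is assumed.

\item We construct graphs $\Gamma(S)$, for $S\subseteq\lambda^+$, whose countable ultraproducts depend only on the limit of the sets $S$. From any class that obeys the \Los{} theorem and separates large cliques from small colourings, these graphs produce a measurable cardinal (Thm.~\ref{noseparation}).

\item We derive the two characterisations of first order logic (Thm.~\ref{main}, Cor.~\ref{lindstrom} and Thm.~\ref{stationary}), and state their consequences for stratified institutions.
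\end{enumerate}

\section{Institution theoretic preliminaries}\label{prelim}

An institution \cite{ins} has a category of signatures, and for each signature it has sentences, models and a satisfaction relation. Sentences are translated along signature morphisms, and models are reduced against them. The Satisfaction Condition says that a model satisfies a translated sentence exactly when its reduct satisfies the original one.

We write $\FOL$ for many-sorted first order logic with equality. Its signatures are finite and relational and have at least one sort. Functions abbreviate their graphs. Carriers are non-empty, and the cardinality of a model is the sum of the cardinalities of its carriers. A \emph{pure set} is a model of the signature with one sort and no relation symbols. A \emph{graph} is a set with a symmetric irreflexive relation.

\begin{definition}[Logic]\label{logic}
A \emph{logic} is an institution $\LL$, with the signatures, models and reducts of $\FOL$, such that
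\begin{itemize}
\item[--] every first order sentence is equivalent to a sentence of $\LL$;
\item[--] $\LL$ has negations and conjunctions; and
\item[--] isomorphic models satisfy the same sentences.
\end{itemize}
It is a \emph{sublogic} of $\LL'$ when each of its sentences is equivalent to a sentence of $\LL'$. It is \emph{first order} when it is a sublogic of $\FOL$.

Let $\lambda$ be an infinite cardinal. A sentence is \emph{first order up to $\lambda$} when some first order sentence has the same models of cardinality at most $\lambda$. A logic is first order up to $\lambda$ when all its sentences are.
\end{definition}

First order sentences that agree on countable models are equivalent. This gives the following.

\begin{fact}\label{uniform}
If a sentence is first order up to $\lambda$ for every infinite $\lambda<\kappa$, then a single first order sentence agrees with it on all models of cardinality below $\kappa$. A logic that is first order up to every $\lambda$ is first order.
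\end{fact}

\begin{definition}[Interpolation]
A logic \emph{has interpolation} when the following holds for all subsignatures $\Sigma_1,\Sigma_2$ of a signature that share at least one sort. If a $\Sigma_1$-sentence $\rho_1$ entails a $\Sigma_2$-sentence $\rho_2$, then there is a $(\Sigma_1\cap\Sigma_2)$-sentence $\rho$ with $\rho_1\models\rho$ and $\rho\models\rho_2$.
\end{definition}

A class of $\Sigma$-models is \emph{projective} when it consists of the $\Sigma$-reducts of the models of one sentence of a larger signature. The larger signature may have new sorts.

\begin{fact}\label{separation}
In a logic with interpolation, for any two disjoint projective classes of $\Sigma$-models there is a $\Sigma$-sentence that is true in the first class and false in the second.
\end{fact}

Indeed, after renaming, the two defining sentences $\rho_1,\rho_2$ share only $\Sigma$. Then $\rho_1\models\neg\rho_2$, and any interpolant separates the classes.

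Throughout, $U$ is a non-principal ultrafilter on $\omega$. The phrase `for almost all $n$' means `for a set of $n$ that belongs to $U$'.

\begin{definition}[\Los{} logic]
A class $K$ of $\Sigma$-models \emph{respects $U$} when it is closed under isomorphism and, for all $\Sigma$-models $M_n$,
\[
\prod_n M_n/U\in K \quad\text{if and only if}\quad M_n\in K\text{ for almost all }n .
\]
A logic is a \emph{\Los{} logic} when, for some $U$, the class of models of each sentence respects $U$.
\end{definition}

In the terminology of \cite{dia,iimt}, every sentence of a \Los{} logic is preserved by $U$-products and by $U$-factors. We use three standard properties of countable ultraproducts.

\begin{fact}[\cite{ck}]\label{ckfacts}
Every ultraproduct by $U$ is $\aleph_1$-saturated. Elementarily equivalent $\aleph_1$-saturated models of cardinality at most $\aleph_1$ are isomorphic. The ultrapower by $U$ of an infinite set of cardinality $\lambda$ has cardinality $\lambda^{\aleph_0}$.
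\end{fact}

\begin{example}[Cardinality quantifiers]\label{card}
The logic $L(Q_\kappa)$ extends $\FOL$ by the quantifier `there are at least $\kappa$ many'. Suppose $\mu^{\aleph_0}=\mu$. An ultraproduct of sets by $U$ has more than $\mu$ elements exactly when almost all the factors do. Hence $L(Q_{\mu^+})$ is a \Los{} logic \cite{fuhrken}. Under CH this covers $L(Q_{\aleph_n})$ for $2\leq n<\omega$.
\end{example}

\begin{example}[Stationary logic]\label{aa}
The logic $\Laa$ has variables $s$ for countable sets of elements, atomic formulas $x\in s$, and a quantifier $\mathit{aa}$. The formula $\mathit{aa}\,s\,\varphi(s)$ holds when the countable sets satisfying $\varphi$ include a closed unbounded family. This logic contains $L(Q_{\aleph_1})$ and $L(Q^{\mathrm{cof}}_\omega)$. In a countable model $\mathit{aa}\,s$ merely assigns the whole model to $s$. Hence $\Laa$ is first order up to $\aleph_0$.

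We shall use two theorems of Barwise, Kaufmann and Makkai \cite{bkm}. Every satisfiable sentence of $\Laa$ has a model of cardinality at most $\aleph_1$. The valid sentences of $\Laa$ are exactly the theorems of a fixed recursive calculus.
\end{example}

\section{Interpolation and cardinality}\label{counting}

This section has two parts.
\begin{enumerate}
\item We turn any sentence that is not first order into two disjoint projective classes of trees.
\item We show that a sentence separating these classes distinguishes infinite cardinalities.
\end{enumerate}
The point is that the trees record only the \emph{challenges} of a back-and-forth game. They retain nothing about the models being compared except a bound on their size.

\subsection{Trees of challenges}

The signature $\Sigma_{\mathrm{tr}}$ has a sort of \emph{letters} and a sort of \emph{positions}. It has a binary relation $\leq$ on positions and a relation $\last$ between positions and letters.

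\begin{definition}
For a non-empty set $X$ and $n\geq1$, the $\Sigma_{\mathrm{tr}}$-model $T_n(X)$ has the elements of $X$ as letters and the words over $X$ of length at most $n$ as positions. The order $\leq$ is the prefix order, and $\last(p,x)$ means that $p$ ends with $x$.
\end{definition}

\begin{fact}\label{categorical}
For each $n$ there is a first order sentence $\varepsilon_n$ whose models are, up to isomorphism, exactly the models $T_n(X)$.
\end{fact}

The sentence $\varepsilon_n$ says that the positions form a rooted tree in which each position has at most $n$ strict predecessors. It says that the root has no last letter and that every other position has exactly one. Finally, it says that a position with fewer than $n$ strict predecessors has, for each letter $x$, exactly one immediate successor with last letter $x$.

\begin{definition}
The class $\mathcal{B}$ consists of the $\Sigma_{\mathrm{tr}}$-models that have a \emph{covering branch}. This is a set $Z$ of pairwise $\leq$-comparable positions such that every letter is a last letter of some member of $Z$.
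\end{definition}

The class $\mathcal{B}$ is projective in $\FOL$.

\begin{lemma}\label{limit}
If a first order sentence $\theta$ holds in all countable members of $\mathcal{B}$, then it holds in $T_n(\omega)$ for some $n$.
\end{lemma}

\begin{proof}
Suppose not. By first order compactness and the L\"owenheim--Skolem theorem, $\neg\theta$ has a countable model $T$ that satisfies every first order sentence true in all but finitely many $T_n(\omega)$. So in $T$ the relation $\leq$ is a partial order with a least element $p_0$. Moreover, for each $k<\omega$ and each letter $x$, every position with exactly $k$ strict predecessors lies below a position that has exactly $k+1$ strict predecessors and last letter $x$.

List the letters of $T$ as $x_0,x_1,\dots$. Choose $p_0\leq p_1\leq\cdots$ so that $p_{k+1}$ has $k+1$ strict predecessors and last letter $x_k$. These positions form a covering branch. Hence $T\models\theta$, a contradiction.
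\end{proof}

\begin{definition}
Let $\rho$ be a $\Sigma$-sentence of a logic $\LL$. A $\Sigma_{\mathrm{tr}}$-model, with set of letters $X$, belongs to $\mathcal{G}(\rho)$ when there exist
\begin{itemize}
\item[--] $\Sigma$-models $A\models\rho$ and $B\models\neg\rho$,
\item[--] surjections $a_t\colon X\to A_t$ and $b_t\colon X\to B_t$ for each sort $t$ of $\Sigma$, and
\item[--] a partial isomorphism $F(p)$ from $A$ to $B$ for each position $p$,
\end{itemize}
such that the following two conditions hold.
\begin{enumerate}
\item If $p\leq q$ then $F(p)\subseteq F(q)$.
\item If $\last(p,x)$ then, for every sort $t$, the element $a_t(x)$ is in the domain of $F(p)$ and $b_t(x)$ is in its range.
\end{enumerate}
\end{definition}

\begin{lemma}\label{game}
The class $\mathcal{G}(\rho)$ is projective in $\LL$ and is disjoint from $\mathcal{B}$. If $\rho$ is not first order up to $\lambda$, then $T_n(X)\in\mathcal{G}(\rho)$ for all $n$ and all $X$ with $|X|\geq\lambda$.
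\end{lemma}

\begin{proof}
Add to $\Sigma_{\mathrm{tr}}$ two disjoint copies of $\Sigma$, symbols for the surjections, and one ternary relation for $F$ at each sort. Since $\Sigma$ is finite, all the requirements are first order except $A\models\rho$ and $B\models\neg\rho$. By the Satisfaction Condition these two are expressed by translations of $\rho$ and $\neg\rho$. So $\mathcal{G}(\rho)$ is projective.

Suppose that a member of $\mathcal{G}(\rho)$ has a covering branch $Z$. By condition~1 the maps $F(p)$, for $p\in Z$, form a chain. By condition~2 their union is total and onto. It is therefore an isomorphism $A\cong B$, which is impossible.

Now suppose that $\rho$ is not first order up to $\lambda$, and let $\Sigma$ have $r$ sorts. The relation of satisfying the same first order sentences of quantifier rank at most $2rn$ has finitely many classes, and each is first order definable. Hence one of these classes contains models $A\models\rho$ and $B\models\neg\rho$ of cardinality at most $\lambda$. Fix a winning strategy for Duplicator in the Ehrenfeucht--Fra\"iss\'e game with $2rn$ rounds on $A$ and $B$. Fix also surjections $a_t,b_t$ from $X$.

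Read each word $p$ as a sequence of moves for Spoiler, in which a letter $x$ stands for the $2r$ moves $a_t(x),b_t(x)$ in a fixed order. Let $F(p)$ be the partial isomorphism obtained when Duplicator answers by the strategy. Conditions 1 and 2 hold.
\end{proof}

\subsection{The threshold of a logic}

\begin{definition}
The \emph{threshold} of a logic that is not first order is the least infinite cardinal $\kappa$ such that the logic is not first order up to $\kappa$.
\end{definition}

The threshold exists by Fact~\ref{uniform}.

\begin{theorem}\label{threshold}
Let $\LL$ be a logic with interpolation that is first order up to $\aleph_0$ but is not first order, and let $\kappa$ be its threshold. Then $\LL$ has a sentence that holds in exactly the pure sets of cardinality at least $\kappa$.
\end{theorem}

\begin{proof}
Let $\rho$ be a sentence that is not first order up to $\kappa$. By Lemma~\ref{game} and Fact~\ref{separation} there is a $\Sigma_{\mathrm{tr}}$-sentence $\psi$ that is true in $\mathcal{B}$ and false in $\mathcal{G}(\rho)$. On countable models $\psi$ agrees with a first order sentence. So by Lemma~\ref{limit} we may fix $n$ with $T_n(\omega)\models\psi$. By Lemma~\ref{game}, $T_n(X)\not\models\psi$ whenever $|X|\geq\kappa$.

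By Fact~\ref{categorical}, the pure sets $X$ with $T_n(X)\models\psi$ form a projective class, defined by $\varepsilon_n\wedge\psi$. Its complement is projective too, being defined by $\varepsilon_n\wedge\neg\psi$. By Fact~\ref{separation} the class is defined by a sentence $\sigma$. This sentence holds in $\omega$ and fails in every set of cardinality at least $\kappa$.

By the choice of $\kappa$ and Fact~\ref{uniform}, $\sigma$ agrees with a first order sentence on sets of cardinality below $\kappa$. A first order sentence about pure sets that holds in $\omega$ holds in all sets with at least $m$ elements, for some finite $m$. The conjunction of $\neg\sigma$ with `there are at least $m$ elements' is the required sentence.
\end{proof}

\begin{corollary}\label{cliques}
Under the hypotheses of Thm.~\ref{threshold}, some sentence of $\LL$ is true in every graph with a clique of size $\kappa$, and is false in every graph that has a proper colouring with fewer than $\kappa$ colours.
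\end{corollary}

\begin{proof}
Both classes are projective. For the first, add a sort of cardinality at least $\kappa$ and an injection of it onto a clique. For the second, add a sort of cardinality below $\kappa$ and a proper colouring with values in it. The classes are disjoint, so Fact~\ref{separation} applies.
\end{proof}

\section{Ultraproducts at a successor cardinal}\label{successor}

In this section $\lambda$ is an uncountable cardinal with $\lambda^{<\lambda}=\lambda$. In particular $\lambda$ is regular. We proceed as follows.
\begin{enumerate}
\item We define graphs $\Gamma(S)$ for $S\subseteq\lambda^+$. For $S=\emptyset$ the graph has a clique of size $\lambda^+$, and for $S=\lambda^+$ it is $\lambda$-colourable.
\item We compute the ultraproducts of these graphs up to isomorphism.
\item We extract a measurable cardinal from any class that respects $U$ and separates the two extreme graphs.
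\end{enumerate}

\subsection{A family of twisted graphs}

The next lemma is standard (see \cite{walks}). We include a proof for convenience.

\begin{lemma}\label{coherent}
There are injections $e_\alpha\colon\alpha+1\to\lambda$, for $\alpha<\lambda^+$, such that $e_\alpha(\alpha)=0$ and any two of them differ at fewer than $\lambda$ points of their common domain.
\end{lemma}

\begin{proof}
It is enough to find injections $d_\alpha\colon\alpha\to\lambda$ that pairwise differ at fewer than $\lambda$ points. We can then put $e_\alpha(\xi)=d_\alpha(\xi)+1$ for $\xi<\alpha$. We construct the $d_\alpha$ by recursion, keeping their ranges non-stationary in $\lambda$. At a successor step we add one unused value.

For a limit $\alpha$ take a continuous increasing cofinal sequence $(\alpha_i)_{i<\cf\alpha}$ with $\alpha_0=0$. Let $f\colon\alpha\to\lambda$ agree with $d_{\alpha_{i+1}}$ on $[\alpha_i,\alpha_{i+1})$. By regularity, $f$ differs from each earlier $d_\beta$ at fewer than $\lambda$ points. Hence each set
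\[
D_i=\{\xi\in[\alpha_i,\alpha_{i+1})\mid f(\xi)\leq i\text{, or }f(\xi)=f(\eta)\text{ for some }\eta<\alpha_i\}
\]
has size below $\lambda$. Outside $D=\bigcup_iD_i$ the function $f$ is injective, and its values lie in the diagonal union of the ranges of the $d_{\alpha_{i+1}}$. That union is non-stationary. Choose a non-stationary set of size $\lambda$ disjoint from it, and redefine $f$ on $D$ injectively with values in this set. Each proper initial segment changes at fewer than $\lambda$ points, so the result can serve as $d_\alpha$.
\end{proof}

Fix such injections, and write $e_\alpha[\xi]=\{e_\alpha(\eta)\mid\eta<\xi\}$. For $\alpha\neq\beta$ let $\Delta(\alpha,\beta)$ be the least point at which $e_\alpha$ and $e_\beta$ differ. It exists, because they differ at $\min(\alpha,\beta)$.

Let $W$ be the group of finite subsets of $\lambda$ under symmetric difference. We write it additively, with $0=\emptyset$. For $S\subseteq\lambda^+$, $\alpha\neq\beta$ and $\Delta=\Delta(\alpha,\beta)$, put
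\[
g_S(\alpha,\beta)=
\begin{cases}
\{e_\alpha(\Delta)\}+\{e_\beta(\Delta)\} & \text{if }\Delta\in S,\\
0 & \text{otherwise.}
\end{cases}
\]
Then $g_{S\sd Y}=g_S+g_Y$.

\begin{definition}
For $\alpha<\lambda^+$ let $G_\alpha$ be the group of all functions $x\colon\alpha+1\to W$ such that
\begin{itemize}
\item[--] the set $\supp x=\{\xi\mid x(\xi)\neq0\}$ has size below $\lambda$, and
\item[--] $x(\xi)\cap e_\alpha[\xi]=\emptyset$ for all $\xi\leq\alpha$.
\end{itemize}
The vertices of the graph $\Gamma(S)$ are the pairs $(\alpha,x)$ with $\alpha<\lambda^+$ and $x\in G_\alpha$. Two vertices $(\alpha,x)$ and $(\beta,y)$ are adjacent when $\alpha\neq\beta$ and
\[
x(\Delta(\alpha,\beta))+y(\Delta(\alpha,\beta))=g_S(\alpha,\beta).
\]
\end{definition}

The set of vertices does not depend on $S$.

\begin{lemma}\label{ends}
\leavevmode
\begin{enumerate}
\item $\Gamma(\emptyset)$ has a clique of size $\lambda^+$.
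\item $\Gamma(\lambda^+)$ has a proper colouring with $\lambda$ colours.
\item $\Gamma(S)\cong\Gamma(S\sd\{\xi\})$ for all $S$ and $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The vertices $(\alpha,0)$ form a clique.

2. Enumerate $\supp x$ increasingly as $(\xi_i)_{i<\tau}$, where $\tau<\lambda$. Give $(\alpha,x)$ the colour
\[
\big(e_\alpha(\xi_i),\,x(\xi_i)\big)_{i<\tau}.
\]
There are at most $\lambda^{<\lambda}=\lambda$ colours. Suppose that $(\alpha,x)$ and $(\beta,y)$ are adjacent and have the same colour. Let $(\eta_i)_{i<\tau}$ enumerate $\supp y$, and let $\Delta=\Delta(\alpha,\beta)$. Adjacency says that
\begin{equation}\label{edge}
x(\Delta)+y(\Delta)=\{e_\alpha(\Delta),e_\beta(\Delta)\}.
\end{equation}
So $\Delta$ lies in one of the two supports. By symmetry we may assume that $\Delta=\xi_i$.

For every $j<\tau$ we have $e_\alpha(\xi_j)=e_\beta(\eta_j)$. The functions $e_\alpha$ and $e_\beta$ are injective and agree below $\Delta$. Hence $\xi_j=\eta_j$ as soon as one of these two ordinals is below $\Delta$. Thus $\eta_j<\Delta$ for $j<i$, and $\eta_i\geq\Delta$. Moreover $\eta_i\neq\Delta$, because $e_\alpha(\Delta)\neq e_\beta(\Delta)$. So $\eta_i>\Delta$, and therefore $\Delta\notin\supp y$.

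Now (\ref{edge}) gives $e_\beta(\Delta)\in x(\Delta)=x(\xi_i)=y(\eta_i)$. But $e_\beta(\Delta)\in e_\beta[\eta_i]$, and this contradicts $y\in G_\beta$.

3. For $\alpha\geq\xi$ let $h_\alpha$ take the value $\{e_\alpha(\xi)\}$ at $\xi$ and the value $0$ elsewhere. For $\alpha<\xi$ let $h_\alpha=0$. Then $h_\alpha\in G_\alpha$. The value of $h_\alpha+h_\beta$ at $\Delta(\alpha,\beta)$ is $g_{\{\xi\}}(\alpha,\beta)$. Hence $(\alpha,x)\mapsto(\alpha,x+h_\alpha)$ is the required isomorphism.
\end{proof}

\subsection{Ultraproducts of the twisted graphs}

For sets $S_n\subseteq\lambda^+$ we write
\[
\lim_U S_n=\{\xi\mid\xi\in S_n\text{ for almost all }n\}.
\]
This operation commutes with symmetric difference.

\begin{fact}\label{ordinals}
Let $(\gamma_n)$ be a sequence of ordinals. Then for almost all $n$ we have $\gamma_n\leq\gamma_m$ for almost all $m$.
\end{fact}

Otherwise the exceptional $n$ would form a set in $U$, and no member of that set could have the least value of $\gamma_n$.

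The next result is the key step. Its idea is that an element $(\alpha_n)$ of the ultraproduct supplies its own reference function, namely the pointwise limit of the $e_{\alpha_n}$. Two elements whose first difference is a non-standard ordinal have the same reference value there. This allows us to undo the twist at all non-standard ordinals simultaneously.

\begin{proposition}\label{continuity}
If $S=\lim_US_n$, then $\prod_n\Gamma(S_n)/U$ is isomorphic to the ultrapower of $\Gamma(S)$ by $U$.
\end{proposition}

\begin{proof}
Put $Z_n=S_n\sd S$, so that $\lim_UZ_n=\emptyset$. The two graphs have the same vertices. Each vertex lies over an element $u$ of the ultrapower of $\lambda^+$. For each such $u$ fix one representing sequence $(\alpha_n)$.

\medskip\noindent\fbox{The corrections.}
For $\eta<\lambda^+$, let $w_u(\eta)$ be the ordinal $\nu$ such that $\eta\leq\alpha_m$ and $e_{\alpha_m}(\eta)=\nu$ for almost all $m$. If there is no such $\nu$, leave $w_u(\eta)$ undefined. For $\eta\leq\alpha_n$ put
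\[
r^u_n(\eta)=
\begin{cases}
\{w_u(\eta)\} & \text{if $w_u(\eta)$ is defined and is not in $e_{\alpha_n}[\eta]$,}\\
0 & \text{otherwise.}
\end{cases}
\]
Call $n$ \emph{good for $u$} when $\alpha_n\leq\alpha_m$ for almost all $m$. By Fact~\ref{ordinals}, almost all $n$ are good. For good $n$ define $h^u_n\colon\alpha_n+1\to W$ by
\[
h^u_n(\eta)=
\begin{cases}
\{e_{\alpha_n}(\eta)\}+r^u_n(\eta) & \text{if }\eta\in Z_n,\\
0 & \text{otherwise.}
\end{cases}
\]
For the remaining $n$ let $h^u_n=0$.

We check that $h^u_n\in G_{\alpha_n}$. Its value at $\eta$ is disjoint from $e_{\alpha_n}[\eta]$, by the injectivity of $e_{\alpha_n}$ and the definition of $r^u_n$. Now let $n$ be good. Let $E$ be the set of those $\eta\leq\alpha_n$ at which some $e_{\alpha_m}$ is defined and differs from $e_{\alpha_n}$. Since $\lambda$ is regular and uncountable, $|E|<\lambda$. For $\eta\leq\alpha_n$ outside $E$ we have $w_u(\eta)=e_{\alpha_n}(\eta)$. Hence $r^u_n(\eta)=\{e_{\alpha_n}(\eta)\}$ and $h^u_n(\eta)=0$. So $\supp h^u_n\subseteq E$.

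Every vertex over $u$ can be represented by a sequence $(\alpha_n,x_n)_n$ that uses the chosen $(\alpha_n)$. Let $\Phi$ send this vertex to the class of $(\alpha_n,x_n+h^u_n)_n$. The map $\Phi$ is well defined. It is its own inverse, so it is a bijection.

\medskip\noindent\fbox{$\Phi$ is an isomorphism.}
Two vertices over the same $u$ are non-adjacent in both graphs. So let $u\neq v$, with chosen representatives $(\alpha_n)$ and $(\beta_n)$. The ordinal $\Delta_n=\Delta(\alpha_n,\beta_n)$ is defined for almost all $n$. Since $g_{S_n}+g_{Z_n}=g_S$, it suffices to prove that for almost all $n$
\begin{equation}\label{untwist}
h^u_n(\Delta_n)+h^v_n(\Delta_n)=g_{Z_n}(\alpha_n,\beta_n).
\end{equation}
Both sides vanish when $\Delta_n\notin Z_n$. We may therefore assume that $\Delta_n\in Z_n$ for almost all $n$.

As $\lim_UZ_n=\emptyset$, no ordinal is equal to $\Delta_m$ for almost all $m$. By Fact~\ref{ordinals}, almost every $n$ then has all of the following properties:
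\begin{itemize}
\item[--] $n$ is good for $u$ and for $v$;
\item[--] $\Delta_n\in Z_n$; and
\item[--] $\Delta_n<\Delta_m$ for almost all $m$.
\end{itemize}
Fix such an $n$ and put $\eta=\Delta_n$. For almost all $m$, the functions $e_{\alpha_m}$ and $e_{\beta_m}$ are defined and equal at $\eta$, because $\eta<\Delta_m$. So $w_u(\eta)$ and $w_v(\eta)$ are either both undefined or equal. Also $e_{\alpha_n}[\eta]=e_{\beta_n}[\eta]$, because $\eta=\Delta_n$. Hence $r^u_n(\eta)=r^v_n(\eta)$, and
\[
h^u_n(\eta)+h^v_n(\eta)=\{e_{\alpha_n}(\eta)\}+\{e_{\beta_n}(\eta)\}=g_{Z_n}(\alpha_n,\beta_n).
\]
This is (\ref{untwist}).
\end{proof}

\subsection{From separation to a measurable cardinal}

\begin{theorem}\label{noseparation}
Let $\lambda^{<\lambda}=\lambda>\omega$. Suppose that a class $K$ respects $U$, contains every graph with a clique of size $\lambda^+$, and contains no $\lambda$-colourable graph. Then there is a measurable cardinal $\leq\lambda$.
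\end{theorem}

\begin{proof}
Let $f(S)=1$ if $\Gamma(S)\in K$, and let $f(S)=0$ otherwise. The class $K$ respects $U$, both for ultraproducts and for ultrapowers. So Prop.~\ref{continuity} gives, for any sets $S_n$,
\begin{equation}\label{seq}
f(\lim_US_n)=f(S_n)\quad\text{for almost all }n.
\end{equation}
Define
\[
J=\{Z\subseteq\lambda^+\mid f(S\sd Y)=f(S)\text{ for all }S\subseteq\lambda^+\text{ and all }Y\subseteq Z\}.
\]
The family $J$ is closed under subsets and finite unions. By Lemma~\ref{ends} it contains all singletons and does not contain $\lambda^+$.

It is also closed under countable unions. Indeed, let $Z_n\in J$ and $Y\subseteq\bigcup_nZ_n$, and put $Y_n=Y\cap(Z_0\cup\dots\cup Z_n)$. Then $S\sd Y=\lim_U(S\sd Y_n)$, and $f(S\sd Y_n)=f(S)$ for all $n$. By (\ref{seq}), $f(S\sd Y)=f(S)$.

Next, there is no infinite sequence of pairwise disjoint sets $Z_n\notin J$. If there were, we could choose $S_n$ and $Y_n\subseteq Z_n$ with $f(S_n\sd Y_n)\neq f(S_n)$ for all $n$. As $U$ is non-principal, $\lim_UY_n=\emptyset$. So the sequences $(S_n\sd Y_n)$ and $(S_n)$ would have the same limit, contrary to (\ref{seq}).

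It follows that some $Z\notin J$ cannot be split into two sets outside $J$, since otherwise repeated splitting would produce such a sequence. The subsets of $Z$ outside $J$ then form a non-principal countably complete ultrafilter on $Z$. The completeness of this ultrafilter is a measurable cardinal $\leq\lambda^+$. Measurable cardinals are inaccessible, so it is $\leq\lambda$.
\end{proof}

\section{Characterisations of first order logic}

We now combine the preceding results in three settings:
\begin{enumerate}
\item \Los{} logics;
\item sublogics of stationary logic; and
\item stratified institutions.
\end{enumerate}

\subsection{\Los{} logics}

\begin{lemma}\label{countable}
Under CH, every \Los{} logic is first order up to $\aleph_0$.
\end{lemma}

\begin{proof}
Suppose that $\rho$ is not first order up to $\aleph_0$. As in Lemma~\ref{game}, there are countable models $A_n\models\rho$ and $B_n\models\neg\rho$ that satisfy the same first order sentences of quantifier rank at most $n$. The ultraproducts $\prod_nA_n/U$ and $\prod_nB_n/U$ are elementarily equivalent and have cardinality at most $2^{\aleph_0}=\aleph_1$. By Fact~\ref{ckfacts} they are isomorphic. But the first satisfies $\rho$ and the second does not.
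\end{proof}

\begin{theorem}\label{main}
Let $\LL$ be a \Los{} logic with interpolation.
\begin{enumerate}
\item Under CH, $\LL$ is first order up to $\aleph_2$.
\item Under GCH, every sentence of $\LL$ agrees with a first order sentence on all models of cardinality below $\aleph_{\omega_1}$.
\end{enumerate}
More precisely, assume CH and suppose that $\LL$ is not first order. Then $\LL$ expresses `at least $\kappa$ many' for its threshold $\kappa$, and
\begin{itemize}
\item[(a)] $\cf\kappa>\omega$;
\item[(b)] $\lambda^{\aleph_0}<\kappa$ for every infinite $\lambda<\kappa$;
\item[(c)] if $\kappa=\lambda^+$ with $\lambda^{<\lambda}=\lambda>\omega$, then there is a measurable cardinal $\leq\lambda$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume CH and that $\LL$ is not first order. By Lemma~\ref{countable}, $\kappa>\aleph_0$ and Thm.~\ref{threshold} applies. So the class of pure sets of cardinality below $\kappa$ is defined by a sentence, and hence it respects $U$.

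(a) Suppose that $\kappa$ is the supremum of an increasing sequence of cardinals $\kappa_n<\kappa$. Each $\kappa_m$ embeds into $\prod_n\kappa_n/U$. So this ultraproduct has cardinality at least $\kappa$, although its factors are all smaller than $\kappa$. This is a contradiction.

(b) The ultrapower of $\lambda$ has cardinality $\lambda^{\aleph_0}$, by Fact~\ref{ckfacts}.

(c) Apply Thm.~\ref{noseparation} to the class of models of the sentence given by Cor.~\ref{cliques}.

Now (b) excludes $\kappa=\aleph_1$. Under CH we have $\aleph_1^{<\aleph_1}=\aleph_1$, so (c) excludes $\kappa=\aleph_2$. This proves~1.

For 2, assume GCH and suppose that $\kappa<\aleph_{\omega_1}$. Every limit cardinal below $\aleph_{\omega_1}$ has countable cofinality, so by (a) we have $\kappa=\lambda^+$ for some $\lambda$. If $\cf\lambda=\omega$ then $\lambda^{\aleph_0}\geq\kappa$, contrary to (b). Otherwise $\lambda$ is an uncountable successor cardinal, and $\lambda^{<\lambda}=\lambda$ by GCH. Then (c) gives a measurable cardinal below $\aleph_{\omega_1}$, which is absurd. So $\kappa\geq\aleph_{\omega_1}$, and Fact~\ref{uniform} completes the proof.
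\end{proof}

\begin{corollary}\label{lindstrom}
Under GCH, a logic is first order if and only if
\begin{enumerate}
\item it is a \Los{} logic,
\item it has interpolation, and
\item each of its satisfiable sentences has a model of cardinality below $\aleph_{\omega_1}$.
\end{enumerate}
Under CH the same holds with `at most $\aleph_2$' in condition~3.
\end{corollary}

\begin{proof}
First order logic has the three properties. Suppose that a logic with properties 1 and 2 is not first order. By Thm.~\ref{main}, its sentence `at least $\kappa$ many' violates property~3.
\end{proof}

Neither of the first two conditions can be dropped. The logic $L(Q_{\aleph_2})$ satisfies 1 and~3, and $L_{\omega_1\omega}$ satisfies 2 and~3 (see \cite{vaananen}).

\begin{remark}\label{sharp}
The argument with cliques and colourings cannot be continued past $\aleph_{\omega_1}$. Let $\kappa$ be a strong limit cardinal of uncountable cofinality, and let $K$ be the class of graphs with cliques of every size below $\kappa$. This class is closed under ultraproducts. Conversely, if almost all factors lie outside $K$, then there is one infinite $\mu<\kappa$ such that almost all factors have no clique of size $\mu$. Suppose that the ultraproduct had a clique of size $(2^\mu)^+$. Colour each of its edges by the index of one of these factors in which it is an edge. The Erd\H{o}s--Rado theorem then gives a clique of size $\mu^+$ in that factor, a contradiction. So $K$ respects $U$. It also separates graphs with a clique of size $\kappa$ from graphs with fewer than $\kappa$ colours.
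\end{remark}

\subsection{Sublogics of stationary logic}

This subsection uses no hypothesis beyond ZFC. The failure of interpolation from $L(Q_{\aleph_1})$ into $\Laa$ goes back to Makowsky and Shelah \cite{ms}. We prove the form that we need by the usual absoluteness argument.

\begin{lemma}\label{souslin}
No sentence of $\Laa$ is true in all graphs with an uncountable clique and false in all countably colourable graphs.
\end{lemma}

\begin{proof}
Suppose that $\psi$ is such a sentence. Its two properties amount to the validity of two sentences of $\Laa$, one with a symbol for a clique and one with a symbol for a colouring. By the completeness theorem quoted in Ex.~\ref{aa}, both sentences are provable. They therefore remain valid in every forcing extension.

Next, ccc forcing preserves the truth of $\Laa$-sentences in models with universe $\omega_1$. In such a model the countable ordinals form a closed unbounded family of countable subsets. So $\mathit{aa}\,s\,\varphi(s)$ holds exactly when $\{\alpha<\omega_1\mid\varphi(\alpha)\}$ contains a club. A ccc forcing preserves $\omega_1$, and every club of the extension contains a club of the ground model. The claim follows by induction on formulas, with countable ordinals as the values of the set variables.

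Pass to a forcing extension that contains a normal Souslin tree \cite{tennenbaum}. Let $G$ be its comparability graph, with universe $\omega_1$. Forcing with the tree is ccc and adds an uncountable branch, that is, an uncountable clique of $G$. Hence $G\models\psi$. Forcing with finite specialising functions is also ccc \cite{bmr}, and it makes $G$ countably colourable. Hence $G\not\models\psi$, a contradiction.
\end{proof}

\begin{theorem}\label{stationary}
Every sublogic of $\Laa$ that has interpolation is first order. In particular, no logic between $L(Q^{\mathrm{cof}}_\omega)$ and $\Laa$ has interpolation.
\end{theorem}

\begin{proof}
Let $\LL$ be a sublogic of $\Laa$ with interpolation, and suppose that it is not first order. By Ex.~\ref{aa} it is first order up to $\aleph_0$. By Thm.~\ref{threshold} it has a sentence saying `at least $\kappa$ many', for its threshold $\kappa>\aleph_0$. This sentence has a model of cardinality at most $\aleph_1$, so $\kappa=\aleph_1$. Now Cor.~\ref{cliques} contradicts Lemma~\ref{souslin}.

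The last assertion follows because having cofinality $\omega$ is not a first order property of linear orders.
\end{proof}

\subsection{Stratified institutions}

In a stratified institution \cite{dia} each model $M$ has a set of states, and satisfaction $M\models^w\rho$ is relative to a state $w$. The results above restrict the logics into which such an institution can be translated.

\begin{definition}
A \emph{coding} of a stratified institution $\mathcal{I}$ assigns a $\FOL$-signature $\Sigma^\dagger$ to each signature $\Sigma$, and a $\Sigma^\dagger$-model $(M,w)^\dagger$ to each $\Sigma$-model $M$ with a state $w$. A logic \emph{hosts} $\mathcal{I}$, under this coding, when for each $\Sigma$-sentence $\rho$ it has a $\Sigma^\dagger$-sentence $\rho^\dagger$ such that
\[
M\models^w\rho\quad\text{if and only if}\quad(M,w)^\dagger\models\rho^\dagger
\]
for all $M$ and $w$.
\end{definition}

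The standard translation of modal logic is the typical case. There $(M,w)^\dagger$ is the Kripke model viewed as a relational structure, with a unary predicate marking $w$. Thms.~\ref{main} and \ref{stationary} give the following at once.

\begin{corollary}\label{hosting}
Let $\mathcal{I}$ be hosted by a logic $\LL$ with interpolation.
\begin{enumerate}
\item If $\LL$ is a sublogic of $\Laa$, then $\mathcal{I}$ is hosted by $\FOL$.
\item If $\LL$ is a \Los{} logic and GCH holds, then each $\rho^\dagger$ can be replaced by a first order sentence on all models $(M,w)^\dagger$ of cardinality below $\aleph_{\omega_1}$.
\end{enumerate}
\end{corollary}

\begin{example}
Assume GCH. Extend propositional modal logic, over finite signatures, by the modality `at least $\aleph_n$ successors satisfy $\rho$', where $2\leq n<\omega$. By Ex.~\ref{card}, all sentences are preserved by $U$-products and $U$-factors. So the ultraproduct method applies and gives countable compactness. The new modality distinguishes a world with $\aleph_0$ successors from a world with $\aleph_n$ successors, and the corresponding models can be chosen elementarily equivalent. By Cor.~\ref{hosting}, no \Los{} logic with interpolation hosts this institution under the standard coding.
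\end{example}

\section{Conclusions}

For logics that are first order on countable models, interpolation reduces the question of being first order to a question about pure sets. A proper extension must express a cardinality quantifier, exactly at the first cardinal where it departs from first order logic. Inside stationary logic this is impossible, which settles the problem of intermediate logics. For \Los{} logics, under GCH, it is impossible below $\aleph_{\omega_1}$. In that range the method of ultraproducts yields compactness for many logics, but it is compatible with interpolation only for first order logic.

Two questions remain open here. We do not know whether GCH can be removed from Thm.~\ref{main}. We also do not know whether a \Los{} logic with interpolation that is not first order requires a large cardinal. By Remark~\ref{sharp}, excluding a strong limit threshold would need a pair of projective classes other than cliques and colourings.

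\begin{thebibliography}{99}

\bibitem{bkm} J.~Barwise, M.~Kaufmann and M.~Makkai. Stationary logic. \emph{Annals of Mathematical Logic} 13 (1978), 171--224. Correction, 20 (1981), 231--232.

\bibitem{bmr} J.~Baumgartner, J.~Malitz and W.~Reinhardt. Embedding trees in the rationals. \emph{Proc. Nat. Acad. Sci. USA} 67 (1970), 1748--1753.

\bibitem{cfi} J.-Y.~Cai, M.~F\"urer and N.~Immerman. An optimal lower bound on the number of variables for graph identification. \emph{Combinatorica} 12 (1992), 389--410.

\bibitem{caicedo} X.~Caicedo. On extensions of $L_{\omega\omega}(Q_1)$. \emph{Notre Dame Journal of Formal Logic} 22 (1981), 85--93.

\bibitem{ck} C.~C.~Chang and H.~J.~Keisler. \emph{Model Theory}. Third edition, North-Holland, 1990.

\bibitem{iimt} R.~Diaconescu. \emph{Institution-independent Model Theory}. Birkh\"auser, 2008.

\bibitem{dia} R.~Diaconescu. Implicit Kripke semantics and ultraproducts in stratified institutions. arXiv:1602.05373, 2016.

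\bibitem{fuhrken} G.~Fuhrken. Languages with added quantifier ``there exist at least $\aleph_\alpha$''. In \emph{The Theory of Models}, North-Holland, 1965, 121--131.

\bibitem{ins} J.~Goguen and R.~Burstall. Institutions: abstract model theory for specification and programming. \emph{Journal of the ACM} 39 (1992), 95--146.

\bibitem{hajnal} A.~Hajnal. The chromatic number of the product of two $\aleph_1$-chromatic graphs can be countable. \emph{Combinatorica} 5 (1985), 137--139.

\bibitem{hella} L.~Hella. Definability hierarchies of generalized quantifiers. \emph{Annals of Pure and Applied Logic} 43 (1989), 235--271.

\bibitem{hs} W.~Hodges and S.~Shelah. There are reasonably nice logics. \emph{Journal of Symbolic Logic} 56 (1991), 300--322.

\bibitem{lindstrom} P.~Lindstr\"om. On extensions of elementary logic. \emph{Theoria} 35 (1969), 1--11.

\bibitem{ms} J.~A.~Makowsky and S.~Shelah. The theorems of Beth and Craig in abstract model theory II. Compact logics. \emph{Archiv f\"ur mathematische Logik und Grundlagenforschung} 21 (1981), 13--35.

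\bibitem{mazur} S.~Mazur. On continuous mappings on Cartesian products. \emph{Fundamenta Mathematicae} 39 (1952), 229--238.

\bibitem{sgro} J.~Sgro. Maximal logics. \emph{Proceedings of the AMS} 63 (1977), 291--298.

\bibitem{countryman} S.~Shelah. Decomposing uncountable squares to countably many chains. \emph{Journal of Combinatorial Theory A} 21 (1976), 110--114.

\bibitem{remarks} S.~Shelah. Remarks in abstract model theory. \emph{Annals of Pure and Applied Logic} 29 (1985), 255--288.

\bibitem{nice} S.~Shelah. Nice infinitary logics. \emph{Journal of the AMS} 25 (2012), 395--427. arXiv:1005.2806.

\bibitem{tennenbaum} S.~Tennenbaum. Souslin's problem. \emph{Proc. Nat. Acad. Sci. USA} 59 (1968), 60--63.

\bibitem{walks} S.~Todorcevic. \emph{Walks on Ordinals and Their Characteristics}. Birkh\"auser, 2007.

\bibitem{vaananen} J.~V\"a\"an\"anen. Interpolation in model theory. arXiv:2507.19097, 2025.

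\end{thebibliography}

\end{document}
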